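\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{{\bf 1}}
\newcommand{\N}{{\cal N}}
\newcommand{\E}{{\cal E}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}

\begin{document}

\title{Secret key from bound entangled Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bound entangled Gaussian states can generate a secret
key. Every entangled Gaussian state with a minimally ppt covariance
matrix, and hence every example produced by the construction of
Werner and Wolf, has positive distillable key, as do all states close
to it. Heterodyne detection and two-way public discussion suffice.
With one-way discussion, however, no Gaussian state with positive
partial transpose (ppt) yields any key, and all ppt Gaussian channels
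have zero private capacity. Some of these channels nevertheless
transmit quantum information when combined with a pure loss channel
of arbitrarily small transmissivity, so that the private capacity can
be superactivated within the Gaussian class.
\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution with continuous variables is built from
Gaussian components: squeezed or coherent light, lossy and noisy
lines, and homodyne or heterodyne detectors. Which Gaussian states
allow Alice and Bob to agree on a secret key is therefore a basic
question of the field. Separable states never do \cite{CLL}. Gaussian
states whose partial transpose is not positive always do, because
maximally entangled pairs can be distilled from them \cite{GDCZ}.

Between these two classes lie the entangled states with positive
partial transpose (``ppt''), which are bound entangled \cite{HHH}.
Extending a theorem of Simon \cite{Simon}, Werner and Wolf \cite{WW}
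proved that Gaussian states of this kind exist precisely when each
party has at least two modes. Their examples come from ``minimally
ppt'' covariance matrices, the minimal elements of the set of ppt
covariances in the matrix order.

In finite dimensions some ppt states yield key \cite{HHHO}, even with
one-way communication \cite{HPHH}, and there are examples on two
qutrits \cite{PGR}. It has also been found recently that some
entangled states yield none \cite{OAI,BHPTW}, so entanglement alone
does not decide the matter. In the Gaussian setting, key distillation
by Gaussian operations was studied in \cite{Nav,NA,LMA}. Navascu\'es
and Ac\'{\i}n \cite{NA} showed that a natural family of protocols
fails for all ppt states, and suggested that Gaussian operations might
be useless for these states altogether. Smith, Smolin and Yard
\cite{SSY} left open whether any ppt Gaussian channel has positive
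private capacity. To our knowledge no ppt Gaussian state was known to
yield key under any protocol.

Here we answer these questions. We prove that \emph{every} entangled
minimally ppt Gaussian state has positive distillable key, and that
Gaussian measurements suffice to obtain it
(Proposition~\ref{P:main}). Thus in every dimension in which bound
entangled Gaussian states exist, there is an open set of them which
yield key. We also prove that \emph{no} ppt Gaussian state yields key
by one-way communication, and that no ppt Gaussian channel has private
capacity (Propositions~\ref{P:oneway} and \ref{P:private}). Finally,
we show that a class of ppt Gaussian channels acquires quantum
capacity from a pure loss channel of any transmissivity $\eta>0$
(Proposition~\ref{P:super}). Such activation had been found at
$\eta=1/2$ \cite{SSY} and, numerically, for a range of other
attenuators \cite{LTAL}. For $\eta\leq1/2$ it now follows that both
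channels have zero \emph{private} capacity. Superactivation of the
private capacity was discovered only recently, by Zhu and Wang, for
finite dimensional channels \cite{ZW1,ZW2}.

The main idea concerns the linear combinations of canonical operators
which annihilate the state. Each is the sum of a part belonging to
Alice and a part belonging to Bob. The sums commute with each other,
but the local parts need not. When they do not, we construct an
observable for Alice and one for Bob which look exactly the same to
the eavesdropper Eve, but are negatively correlated with each other.
This leads to a pair of bits which agree more often than not, and
about whose common value Eve knows nothing when they agree. Classical
advantage distillation \cite{Maurer} turns such bits into a key.

Section~\ref{S:setup} fixes the notation and shows that the local
parts fail to commute for all entangled minimally ppt states. One-way
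communication is treated in Section~\ref{S:one}, two-way communication
in Section~\ref{S:two}, and channels in Section~\ref{S:chan}. In
Section~\ref{S:ex} we work out explicit examples with two modes on
each side.

\section{Gaussian states and secret key}\label{S:setup}

A system of $f$ modes has phase space $X={\mathbb R}^{2f}$ and
canonical operators $R=(q_1,p_1,\ldots,q_f,p_f)^T$, with
$[R_\alpha,R_\beta]=i\sigma_{\alpha\beta}\id$. Here $\sigma$ is the
direct sum of $f$ blocks
$\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. The
superscript $T$ denotes transposition without complex conjugation, and
a star denotes the adjoint. The Weyl operators are
$W(\xi)=\exp(i\xi^TR)$. A Gaussian state $\rho$ with mean zero and
covariance matrix $\gamma$ is defined by
\begin{equation}\label{char}
  \tr[\rho W(\xi)]=\exp\bigl(-\tfrac14\xi^T\gamma\xi\bigr)\;.
\end{equation}
It satisfies
$2\tr[\rho R_\alpha R_\beta]=(\gamma+i\sigma)_{\alpha\beta}$, and a
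real symmetric $\gamma$ is a covariance matrix iff
$\gamma+i\sigma\geq0$. Since means can be removed by local unitaries,
we take them to be zero unless stated otherwise.

Let $\N\subset{\mathbb C}^{2f}$ be the null space of $\gamma+i\sigma$,
and $\re\N\subset X$ the space of real parts of its elements. We have
$\Phi\in\N$ iff $\Phi^TR$ annihilates the state. For
$\Phi,\Theta\in\N$ both $\Phi^T(\gamma+i\sigma)\Theta$ and
$\Theta^T(\gamma+i\sigma)\Phi$ vanish, and subtraction gives
\begin{equation}\label{iso}
  \Phi^T\sigma\Theta=0\;.
\end{equation}
So these annihilating operators commute. By Williamson's theorem
$\rho$ is a product of thermal states in suitable normal modes, and
$\dim\N$ is the number of normal modes in the vacuum state. We write
$r(\gamma)=f-\dim\N$ for the number of mixed normal modes.

For an $f_A\times f_B$ system shared by Alice and Bob we have
$X=X_A\oplus X_B$, $\sigma=\sigma_A\oplus\sigma_B$, and
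\begin{equation}
  \gamma=\begin{pmatrix}\gamma_A&C\\C^T&\gamma_B\end{pmatrix}\;.
\end{equation}
Vectors are split accordingly as $\Phi=\Phi_A\oplus\Phi_B$. Put
$\widetilde\sigma=\sigma_A\oplus(-\sigma_B)$, and let
$\widetilde\N$ be the null space of $\gamma+i\widetilde\sigma$. We use
three results of \cite{WW}:
\begin{enumerate}
\item[(i)] $\rho$ is separable iff
  $\gamma\geq\gamma_A'\oplus\gamma_B'$ for some covariance matrices
  $\gamma_A'$, $\gamma_B'$.
\item[(ii)] $\rho$ is ppt iff $\gamma+i\widetilde\sigma\geq0$.
\item[(iii)] A ppt covariance is minimally ppt, meaning that no other
  ppt covariance lies below it, iff $\re\N+\re\widetilde\N=X$.
\end{enumerate}
By (i), a minimally ppt state is entangled unless $C=0$.

As in \cite{GKLC,LSA}, it is convenient to eliminate Alice's block by
a Schur complement. Let
\begin{equation}
  L=C^T(\gamma_A+i\sigma_A)^{-1}C\;,\qquad \gamma_B-L=S+iT\;,
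\end{equation}
with $S$ real symmetric and $T$ real antisymmetric. Inverses of
singular positive matrices are taken on their support. The support of
$\gamma_A+i\sigma_A$ contains the range of $C$, because
$\gamma+i\sigma\geq0$. The state is thus ppt iff
\begin{equation}\label{F}
  F_\pm=S+iT\pm i\sigma_B\geq0
\end{equation}
for both signs. In that case
$F_++\overline{F_-}=2(S+i\sigma_B)\geq0$. As $\sigma_B$ is
non-singular, this forces $S$ to be invertible. Together with
$F_\pm+\overline{F_\pm}=2S$ we obtain
\begin{equation}\label{FS}
  S>0\;,\qquad 0\leq F_\pm\leq 2S\;.
\end{equation}

In key distillation Alice and Bob share many copies of $\rho$. Eve
holds a purification $\Psi$ of each copy and hears all public
messages. The {\it distillable key} $K(\rho)$ is the largest rate, in
bits per copy, at which local operations and public discussion produce
identical uniform strings independent of Eve, with an error tending to
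zero in trace distance \cite{DW,HHHO}. What Eve knows about a bounded
operator $G$ of Alice and Bob is described by the operator
\begin{equation}
  \E(G)=\tr_{AB}\bigl[(G\otimes\id)|\Psi\rangle\langle\Psi|\bigr]
\end{equation}
on her system. Note that $\E(G^*)=\E(G)^*$. The choice of purification
is irrelevant, and for Gaussian $\rho$ we take it to be Gaussian
\cite{HW}.

The following property will be our source of secrecy.

\begin{Def}
A bipartite covariance matrix is {\em non-abelian} if
$\Phi_B^T\sigma_B\Theta_B\neq0$ for some $\Phi,\Theta\in\N$. It is of
{\em low rank} if $r(\gamma)\leq\max\{r(\gamma_A),r(\gamma_B)\}$.
\end{Def}

By (\ref{iso}) the first condition is also symmetric between Alice and
Bob.

\begin{Prop}\label{P:rank}
Every minimally ppt covariance matrix is of low rank. Every ppt
covariance matrix of low rank whose Gaussian state is entangled is
non-abelian.
\end{Prop}

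If $\gamma_A+i\sigma_A$ or $\gamma_B+i\sigma_B$ is singular, then
after a local symplectic transformation one local mode is in the
vacuum, and is therefore a tensor factor of $\rho$. It contributes a
one dimensional direct summand to $\N$. Removing this mode does not
change $r(\gamma)$, $r(\gamma_A)$ or $r(\gamma_B)$, and does not
affect whether the state is ppt, entangled or non-abelian. A minimally
ppt matrix stays minimally ppt. If one party runs out of modes in this
way, the state is a product and of low rank, and we are done. Hence we
may assume that both matrices are invertible, so that
$r(\gamma_A)=f_A$ and $r(\gamma_B)=f_B$, and also that $f_B\leq f_A$.
Low rank then means $\dim\N\geq f_B$.

The map $\Phi\mapsto\Phi_B$ is now an isomorphism from $\N$ onto
$\ker F_+$, and from $\widetilde\N$ onto $\ker F_-$. Since $S>0$, each
of these kernels intersects its complex conjugate trivially, and so
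has dimension at most $f_B$. If $\gamma$ is minimally ppt, (iii) gives
$\dim\N+\dim\widetilde\N\geq f_A+f_B$. Hence $\dim\N\geq f_A\geq f_B$,
which is the first claim.

For the second claim let $\dim\ker F_+=f_B$, and suppose that $\gamma$
is not non-abelian. We show that the state is separable. Choose real,
not necessarily canonical, coordinates on $X_B$ in which $S=\id$. The
hermitian matrix $i(T+\sigma_B)$ equals $-\id$ on $\ker F_+$ and
$+\id$ on $\overline{\ker F_+}$. By counting dimensions, these two
spaces are orthogonal complements. Our assumption says that
$\sigma_B\ker F_+$ is orthogonal to $\overline{\ker F_+}$. So
$\sigma_B$ leaves $\ker F_+$ invariant and, being real, also
$\overline{\ker F_+}$. It therefore commutes with $T+\sigma_B$, and
hence with $T$.

Diagonalizing $iT$ and $i\sigma_B$ simultaneously, we see that the two
inequalities (\ref{F}) combine to $\id+iT\geq|i\sigma_B|$. The matrix
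$\gamma_B'=|i\sigma_B|=(-\sigma_B^2)^{1/2}$ is real, and
$\gamma_B'+i\sigma_B\geq0$. With $\Delta=\gamma_B-\gamma_B'$ we have
shown that $\Delta\geq L$, i.e.,
\begin{equation}
  \begin{pmatrix}\gamma_A+i\sigma_A&C\\C^T&\Delta\end{pmatrix}\geq0\;.
\end{equation}
Following \cite{LSA}, we now take the other Schur complement. The real
matrix $\gamma_A'=\gamma_A-C\Delta^{-1}C^T$ satisfies
$\gamma_A'+i\sigma_A\geq0$, and
\begin{equation}
  \gamma-\gamma_A'\oplus\gamma_B'
  =\begin{pmatrix}C\Delta^{-1}C^T&C\\C^T&\Delta\end{pmatrix}\geq0\;.
\end{equation}
By (i) the state is separable. \QED

For $f_B=1$ the antisymmetric matrices $T$ and $\sigma_B$ always
commute, so the last paragraph also contains the $1\times N$ theorem
of \cite{WW}.

\section{The one-way case}\label{S:one}

In this section we show that, for every ppt Gaussian state, Eve can
produce a time reversed copy of Bob's system. This excludes all
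one-way protocols, Gaussian or not.

\begin{Prop}\label{P:oneway}
Let $\rho$ be a ppt Gaussian state. Then there is a Gaussian state on
$ABB'$ whose restriction to $AB$ is $\rho$, and whose restriction to
$AB'$ is the partial transpose $\rho^{T_B}$. Consequently, the output
of any one-way protocol on any number of copies of $\rho$ has trace
distance at least $1/4$ from an ideal key of one or more bits.
\end{Prop}

The imaginary part of $F_+(2S)^{-1}F_-$ is
$\frac12(T+\sigma_B)+\frac12(T-\sigma_B)=T$, and that of $L$ is $-T$.
Therefore
\begin{equation}
  Z=L+F_+(2S)^{-1}F_-
\end{equation}
is real, and
\begin{equation}
  \Gamma=\begin{pmatrix}\gamma_A&C&C\\C^T&\gamma_B&Z\\
                         C^T&Z^T&\gamma_B\end{pmatrix}
\end{equation}
is real and symmetric. The Schur complement of Alice's block in
$\Gamma+i(\sigma_A\oplus\sigma_B\oplus(-\sigma_B))$ is
\begin{equation}\label{block}
  \begin{pmatrix}F_+&F_+(2S)^{-1}F_-\\F_-(2S)^{-1}F_+&F_-\end{pmatrix}\;.
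\end{equation}
By (\ref{FS}) we have $F_\pm\geq F_\pm(2S)^{-1}F_\pm$. Hence
(\ref{block}) is bounded below by
\begin{equation}
  \begin{pmatrix}F_+\\F_-\end{pmatrix}(2S)^{-1}
  \begin{pmatrix}F_+&F_-\end{pmatrix}\geq0\;.
\end{equation}
So $\Gamma$ becomes a covariance matrix once the momenta of $B'$ are
reversed. Reversal of momenta is transposition, and the first claim
follows.

Any extension of $\rho$ is obtained from a purification by a channel
on the purifying system. Eve can thus prepare $B'$ for each of $n$
copies. In a protocol with messages from Alice to Bob, Alice obtains
her key $k$ and the message $m$ from a measurement with effects
$P_{km}$. Bob obtains his key $l$ from a measurement with effects
$Q^m_l$. Let Eve measure the transposed effects on her copies of $B'$.
Since
\begin{equation}
  \tr\bigl[(\rho^{T_B})^{\otimes n}P_{km}\otimes(Q^m_l)^T\bigr]
  =\tr\bigl[\rho^{\otimes n}P_{km}\otimes Q^m_l\bigr],
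\end{equation}
she finds $k$ with the same probability as Bob. At trace distance
$\epsilon$ from an ideal key, this probability is at least
$1-\epsilon$ for Bob and at most $1/2+\epsilon$ for Eve. Hence
$\epsilon\geq1/4$. For messages from Bob to Alice we exchange the
roles of the parties. \QED

\section{The two-way case}\label{S:two}

We begin with a sufficient condition for key, which applies to
arbitrary states. Its proof uses Maurer's advantage distillation
\cite{Maurer}, and condition (\ref{AD}) below is a form of the known
security criterion for that method \cite{NA,BA}. We include the
argument in order to cover Eve's infinite dimensional system, and to
obtain a rate.

\begin{Prop}\label{P:key}
Let $\rho$ be a bipartite state, and let $G_A$, $G_B$ be hermitian
operators of norm at most one such that
\begin{align}
  \E(G_A\otimes\id)&=\E(\id\otimes G_B)\;,\label{same}\\
  \kappa:=-\tr[\rho\,G_A\otimes G_B]&>0\;.\label{anti}
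\end{align}
Then $K(\rho)\geq\kappa^2/32$, and $K(\rho')>0$ for all states $\rho'$
in a trace norm neighborhood of $\rho$.
\end{Prop}

Alice and Bob generate bits $s,t=\pm1$ by measuring the effects
\begin{equation}\label{effects}
  \Pi_{st}=\tfrac14(\id+sG_A)\otimes(\id-tG_B)\;.
\end{equation}
Eve's unnormalized conditional states are $\tau_{st}=\E(\Pi_{st})$.
For any such family of four operators we put
\begin{equation}
  p=\tr(\tau_{++}+\tau_{--})\;,\quad
  \varphi=2\bigl\Vert\sqrt{\tau_{++}}\sqrt{\tau_{--}}\bigr\Vert_1\;,
\end{equation}
and $q=1-p$. Thus $p$ is the probability that the bits agree, and
$\varphi\leq p$. By (\ref{same}) the terms linear in $G_A$ and $G_B$
cancel for $s=t$, so that $\tau_{++}=\tau_{--}$. With (\ref{anti})
this gives
\begin{equation}\label{start}
  \varphi=p=(1+\kappa)/2\;.
\end{equation}

In one round of advantage distillation the parties take two pairs
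$(s_1,t_1)$ and $(s_2,t_2)$, announce $s_1s_2$ and $t_1t_2$, and keep
the first pair if these products coincide. This happens with
probability $p^2+q^2\geq1/2$, so asymptotically at least a quarter of
the pairs survive. The surviving pairs are independent of each other
and of the rejected ones. Including the announcement $m$, each is
described by
\begin{equation}
  \tau'_{st}=\frac1{p^2+q^2}\bigoplus_{m=\pm1}
       \tau_{st}\otimes\tau_{ms,mt}\;.
\end{equation}
It follows that $(p',q',\varphi')=(p^2,q^2,\varphi^2)/(p^2+q^2)$. Put
$n=2^j$. After $j$ rounds a fraction at least $n^{-2}$ of the pairs is
left, the error probability is $\delta\leq(q/p)^n$, and the ratio
$\varphi/p$ has become $\theta=(\varphi/p)^n$.

At this stage we strengthen Eve by handing her a purification of her
conditional state. For the two outcomes with $s=t$ we choose
purifications of maximal overlap, which by Uhlmann's theorem is given
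by the fidelity. For $s\neq t$ we choose them orthogonal to these and
to each other. Her system is then at most four dimensional, and the
theorem of Devetak and Winter \cite{DW} provides key at the rate
$H(s|E)-H(s|t)$ per surviving pair. Here $H$ is the conditional
entropy in bits. We have $H(s|t)\leq h(\delta)$, where $h$ is the
binary entropy.

Let $g$ be the Gram matrix of the two weighted vectors belonging to
$s=t$, normalized to unit trace, and let $g_0$ be its diagonal part.
The off-diagonal entries of $g$ have modulus $\theta/2$. Given $s=t$,
the bit has distribution $g_0$, and Eve's average state has the
spectrum of $g$. Hence $H(s|E)=(1-\delta)D(g\Vert g_0)$, where $D$ is
the relative entropy. Pinsker's inequality now gives
\begin{equation}\label{rate}
  H(s|E)-H(s|t)\geq\frac{(1-\delta)\theta^2}{2\ln2}-h(\delta)\;.
\end{equation}
In the case (\ref{start}) we have $\theta=1$ and
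$q/p\leq e^{-2\kappa}$. Choosing $2/\kappa\leq n<4/\kappa$ makes
$\delta\leq e^{-4}$, and the right hand side of (\ref{rate}) exceeds
$1/2$. This proves $K(\rho)\geq\kappa^2/32$.

For a general state, suppose that
\begin{equation}\label{AD}
  \varphi^2>pq\;.
\end{equation}
Then $q/p<(\varphi/p)^2\leq1$, so $h(\delta)=O(n(q/p)^n)$ is
negligible against $\theta^2$, and (\ref{rate}) is positive for large
$n$. For fixed effects both $p$ and, again by Uhlmann's theorem,
$\varphi=2\Vert\Pi_{++}^{1/2}\,\rho\,\Pi_{--}^{1/2}\Vert_1$ are trace
norm continuous in $\rho$. Since (\ref{start}) implies (\ref{AD}), the
latter holds in a neighborhood of $\rho$. \QED

We can now prove the main result.

\begin{Prop}\label{P:main}
A Gaussian state with non-abelian covariance matrix has positive
distillable key, and so has every state sufficiently close to it. The
key can be obtained by heterodyne detection of all modes, followed by
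classical processing and two-way public discussion.

In particular, a ppt Gaussian state which is minimally ppt, or more
generally of low rank, has positive distillable key if and only if it
is entangled.
\end{Prop}

We have to find operators satisfying (\ref{same}) and (\ref{anti}).
Write the covariance matrix of the purification as
$\bigl(\begin{smallmatrix}\gamma&C_E\\C_E^T&\gamma_E
\end{smallmatrix}\bigr)$. Adding $i(\sigma\oplus\sigma_E)$ gives a
positive matrix, whose quadratic form vanishes on $\Phi\oplus0$ for
$\Phi\in\N$. Hence $C_E^T\Phi=0$ and, since $C_E$ is real,
\begin{equation}\label{blind}
  C_E^Tv=0\qquad\text{for all }v\in\re\N\;.
\end{equation}
Consider the normalized Weyl operators
$V(\xi)=e^{\xi^T\gamma\xi/4}W(\xi)$. From (\ref{char}) we get
\begin{equation}
  \tr\bigl[\E(V(\xi))W_E(\zeta)\bigr]
  =\exp\bigl(-\tfrac12\xi^TC_E\zeta-\tfrac14\zeta^T\gamma_E\zeta\bigr).
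\end{equation}
A trace class operator is determined by its characteristic function,
so $\E(V(\xi))$ depends only on $C_E^T\xi$. For $v\in\re\N$ we define
an operator of Alice and an operator of Bob by
\begin{equation}
  V_A(v)=V(v_A\oplus0)\;,\quad V_B(v)=V\bigl(0\oplus(-v_B)\bigr)\;.
\end{equation}
The two arguments differ by $v$, so (\ref{blind}) implies
\begin{equation}\label{VAVB}
  \E(V_A(v))=\E(V_B(v))\;.
\end{equation}
The correlations between these operators are
\begin{equation}\label{corr}
  \tr\bigl[\rho\,V_A(v)^*V_B(w)\bigr]=e^{c(v,w)}\;,
\end{equation}
where $c(v,w)=-\frac12v_A^TCw_B$.

We claim that $c$ is not symmetric on $\re\N$. Otherwise its complex
bilinear extension would be symmetric on $\N$. But Bob's components of
the equation $(\gamma+i\sigma)\Phi=0$ read
$C^T\Phi_A=-(\gamma_B+i\sigma_B)\Phi_B$, so that for
$\Phi,\Theta\in\N$
\begin{equation}
  c(\Phi,\Theta)-c(\Theta,\Phi)=i\,\Theta_B^T\sigma_B\Phi_B\;.
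\end{equation}
By assumption this does not vanish identically.

So there are $u,d\in\re\N$ with
$\beta=\frac12(c(u,d)-c(d,u))\neq0$. For real $\lambda$ we put
$v=\lambda u$ and $w=\lambda u+d$, and
\begin{equation}
  O_A=e^{-c(v,v)/2}\,V_A(v)-e^{-c(w,w)/2}\,V_A(w)\;.
\end{equation}
Let $O_B$ be the same combination of $V_B(v)$ and $V_B(w)$. Then
$\E(O_A)=\E(O_B)$ by (\ref{VAVB}), and (\ref{corr}) gives
\begin{equation}\label{neg}
  \tr[\rho\,O_A^*O_B]=2-2e^{-c(d,d)/2}\cosh(\lambda\beta)\;.
\end{equation}
This is negative for large $\lambda$. Decompose $O_A=G_A^1+iG_A^2$ and
$O_B=G_B^1+iG_B^2$ into hermitian operators. Since $\E$ preserves
adjoints, both pairs $(G_A^j,G_B^j)$ satisfy (\ref{same}). The sum of
their correlations $\tr[\rho\,G_A^jG_B^j]$ is (\ref{neg}), so one of
the pairs also satisfies (\ref{anti}). Multiplying both its members by
the same small positive number, we obtain operators to which
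Proposition~\ref{P:key} applies.

The effects $\Pi(dz)$ of heterodyne detection satisfy
$\int e^{i\xi^Tz}\Pi(dz)=e^{-|\xi|^2/4}W(\xi)$. As a finite
combination of Weyl operators, $G_A$ is therefore of the form
$\int g_A(z)\Pi(dz)$ with a real trigonometric polynomial $g_A$, and
likewise $G_B$. We take the common factor so small that
$|g_A|,|g_B|\leq1$. Given their heterodyne outcomes $z$ and $z'$,
Alice and Bob draw $s$ and $t$ with private randomness, with
probabilities $(1+sg_A(z))/2$ and $(1-tg_B(z'))/2$. This realizes
(\ref{effects}), and all later steps are classical.

The last assertion follows from Proposition~\ref{P:rank}, together
with the fact that separable states yield no key \cite{CLL}. \QED

If $\gamma$ is a non-abelian ppt covariance, then $\gamma+\epsilon\id$
is an interior point of the set of ppt covariances for every
$\epsilon>0$. Gaussian states depend continuously on $\gamma$ in trace
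norm. Hence the ppt covariances with $K>0$ contain an open set, whose
states have no null vectors at all. By appending vacuum modes to the
example in Section~\ref{S:ex}, we get such a set whenever
$f_A,f_B\geq2$.

There is no conflict with the no-go theorem of \cite{NA}. In the
protocols considered there, each bit is the sign of a single
postselected quadrature, whereas our bits depend on oscillating
functions of two quadratures.

\section{Gaussian channels}\label{S:chan}

Up to a displacement, a Gaussian channel $\Lambda$ is given by real
matrices $M$ and $Y=Y^T$, and acts on covariances as
$\gamma\mapsto M\gamma M^T+Y$. Let $\sigma_I$ and $\sigma_B$ be the
symplectic matrices of input and output, and put
\begin{equation}\label{Fchan}
  F_\pm=Y-iM\sigma_IM^T\pm i\sigma_B\;.
\end{equation}
Complete positivity is equivalent to $F_+\geq0$ \cite{HW}. The channel
is ppt, i.e., remains completely positive when followed by
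transposition, iff also $F_-\geq0$ \cite{SSY}. We call $\Lambda$ {\it
non-abelian} if $\Phi^T\sigma_B\Theta\neq0$ for some
$\Phi,\Theta\in\ker F_+$. As usual, Eve receives the output of the
complementary channel.

\begin{Prop}\label{P:private}
For every ppt Gaussian channel, Eve can prepare the transpose of Bob's
output, and the private capacity is zero. If the channel is
non-abelian, it nevertheless generates key at a positive rate when
assisted by two-way public discussion.
\end{Prop}

The matrices (\ref{Fchan}) have the form (\ref{F}) with $S=Y$ and
$T=-M\sigma_IM^T$. So $Z=iM\sigma_IM^T+F_+(2Y)^{-1}F_-$ is real.
Consider the map into two output systems $B$ and $B'$ given by the
matrices
\begin{equation}
  \begin{pmatrix}M\\M\end{pmatrix}\quad\text{and}\quad
  \begin{pmatrix}Y&Z\\Z^T&Y\end{pmatrix}\;,
\end{equation}
followed by reversal of the momenta of $B'$. Its complete positivity
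condition is the positivity of (\ref{block}), which we have already
shown. Its two marginals are $\Lambda$ and the transpose of $\Lambda$.
By the uniqueness of the Stinespring dilation, Eve can obtain $B'$
from her output. Applying the transpose of Bob's decoding measurement
to all her copies, she reads the message as reliably as he does.

For the second claim, Alice sends one half of a two-mode squeezed
state through each of the $f$ input modes. Before transmission the
state is pure, so its matrix $\gamma+i\sigma$ has rank $2f$. This is
already the rank of the invertible block $\gamma_A+i\sigma_A$, whose
Schur complement therefore vanishes. After transmission we thus have
$L=M(\gamma_I+i\sigma_I)M^T$, where $\gamma_I$ is the covariance of
the input, and (\ref{F}) coincides with (\ref{Fchan}). The shared
state is non-abelian, and Proposition~\ref{P:main} applies. \QED

The first property is known as conjugate, or transpose,
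antidegradability \cite{BDHM}, and it is known to exclude private
communication (see, e.g., \cite{GHE,Hirche}). What we have added is
that it follows from ppt for Gaussian channels. For general channels
it does not \cite{HPHH}.

Now let ${\cal L}_\eta$ be the single mode pure loss channel with
transmissivity $\eta$. The proof of the next result uses a logarithmic
singularity of the entropy, a method due to Siddhu \cite{Siddhu}.

\begin{Prop}\label{P:super}
If $\Lambda$ is a non-abelian Gaussian channel, then
$\Lambda\otimes{\cal L}_\eta$ has positive quantum capacity for every
$\eta>0$.
\end{Prop}

Both channels can be realized by a Gaussian unitary and an environment
of finitely many modes, initially in a pure Gaussian state $\Omega$ of
mean zero \cite{CEGH}. We work in the Heisenberg picture, and call an
operator {\it linear} if it is a complex linear combination of
canonical operators. Bob receives
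\begin{equation}
  R_B=MR+R'\;,\qquad a_B=\sqrt\eta\,a+\sqrt{1-\eta}\,a'\;.
\end{equation}
Here $R$ belongs to the input of $\Lambda$, and $a$ is the
annihilation operator of the input of ${\cal L}_\eta$. The operators
$R'$ and $a'$ are linear operators of the environment, with
$a'\Omega=0$ and
$2\langle\Omega,R'_\alpha R'_\beta\Omega\rangle=(F_+)_{\alpha\beta}$.
Eve's canonical operators are linear and commute with Bob's.

Take $\Phi,\Theta\in\ker F_+$ with $\Phi^T\sigma_B\Theta\neq0$, and
put $x=\Phi^TMR$ and $y=\Theta^TMR$. The operators $\Phi^TR'$ and
$\Theta^TR'$ annihilate $\Omega$, so they commute by (\ref{iso}).
Hence
\begin{equation}
  [x,y]=[\Phi^TR_B,\Theta^TR_B]=i\Phi^T\sigma_B\Theta\neq0\;.
\end{equation}
For large real $\lambda$ the operator $\ell=x+\lambda a$ satisfies
$[\ell,\ell^*]=[x,x^*]+\lambda^2>0$. It is then a multiple of the
annihilation operator of some mode, so there is a pure Gaussian input
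$\psi_0$ of mean zero with $\ell\psi_0=0$. This vector is the vacuum
for a suitable set of modes. Let $\psi_1$ be the coherent state of
these modes for which
\begin{equation}
  k\psi_1=[k,y]\,\psi_1
\end{equation}
for all linear operators $k$ of the input with $k\psi_0=0$. We write
$\Psi_j=\psi_j\otimes\Omega$.

Bob's operator $b=\Phi^TR_B+\lambda\eta^{-1/2}a_B$ is the sum of
$\ell$ and a linear operator annihilating $\Omega$. So $[b,b^*]>0$,
$b\Psi_0=0$, and $b\Psi_1=[x,y]\Psi_1\neq0$. A photodetector on the
mode defined by $b$ thus never clicks for the input $\psi_0$, and
clicks with some probability $\mu>0$ for $\psi_1$.

Eve has no such mode. Let $e$ be a linear operator of hers with
$e\Psi_0=0$, and split it as $e=k+e'$ into parts acting on the input
and on the initial environment. Because the means vanish, $k\Psi_0$ and
$e'\Psi_0$ are orthogonal, so $k\psi_0=0$ and $e'\Omega=0$. By
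(\ref{iso}), $e'$ commutes with $\Theta^TR'$. Therefore
\begin{equation}
  [k,y]=[e,\Theta^TR_B]=0\;,
\end{equation}
and $e\Psi_1=0$. In its normal modes, Eve's output $\tau_0$ for the
input $\psi_0$ is a product of thermal states with mean photon numbers
$N_j$. Her output $\tau_1$ for $\psi_1$ differs from it by
displacements $\alpha_j$, and we have just shown that $\alpha_j=0$
whenever $N_j=0$. Hence
\begin{equation}
  D(\tau_1\Vert\tau_0)
  =\sum_{N_j>0}|\alpha_j|^2\log_2(1+1/N_j)<\infty\;.
\end{equation}

Let Alice send $\psi_1$ with probability $\epsilon$, and $\psi_0$
otherwise. All entropies involved are finite, since the energies are.
For a pure input the outputs of Bob and Eve have equal entropy. The
coherent information of the average input is therefore the difference
$\chi_B-\chi_E$ of their Holevo quantities. We bound $\chi_B$ from
below by the mutual information obtained with the photodetector, and
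$\chi_E$ from above by the average relative entropy with respect to
$\tau_0$. This gives
\begin{equation}
  \chi_B-\chi_E\geq h(\epsilon\mu)-\epsilon h(\mu)
     -\epsilon D(\tau_1\Vert\tau_0)\;.
\end{equation}
Since $h(\epsilon\mu)/\epsilon\to\infty$ as $\epsilon\to0$, the right
hand side is positive for small $\epsilon$. The coherent information
of a finite energy input is an achievable rate of quantum
communication \cite{Devetak,WQ}. \QED

For $\eta\leq1/2$ Eve can simulate the output of ${\cal L}_\eta$ by
attenuating her own, so this channel has no private capacity. If
$\Lambda$ is non-abelian and ppt, we therefore have two Gaussian
channels of zero private capacity whose product has positive quantum
capacity, and hence also positive private capacity.

\section{$2\times2$ examples}\label{S:ex}

The integer example of Werner and Wolf \cite{WW} is the minimally ppt
matrix
\begin{equation}\label{excov}
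\gamma=\begin{pmatrix}
  2& 0& 0& 0& 1& 0& 0& 0\\
  0& 1& 0& 0& 0& 0& 0& -1\\
  0& 0& 2& 0& 0& 0& -1& 0\\
  0& 0& 0& 1& 0& -1& 0& 0\\
  1& 0& 0& 0& 2& 0& 0& 0\\
  0& 0& 0& -1& 0& 4& 0& 0\\
  0& 0& -1& 0& 0& 0& 2& 0\\
  0& -1& 0& 0& 0& 0& 0& 4
  \end{pmatrix}\;.
\end{equation}
With our sign convention for $\sigma$, the space $\N$ is spanned by
\begin{equation}
\begin{split}
  \Phi&=(-1,-i,2,3i,1,i,1,0)^T\;,\\
  \Theta&=(2,3i,1,i,-1,0,1,i)^T\;.
\end{split}
\end{equation}
Since $\Phi_B^T\sigma_B\Theta_B=2i$, the matrix is non-abelian. The
real parts of $\Phi$ and $\Theta$ have only position components, so
here it even suffices to measure the four positions by homodyne
detection. Put
\begin{equation}
\begin{aligned}
  x_1&=-q_1+2q_2\;,&\quad y_1&=-q_3-q_4\;,\\
  x_2&=2q_1+q_2\;,&\quad y_2&=q_3-q_4\;.
\end{aligned}
\end{equation}
Labelling the vector $k_1\re\Phi+k_2\re\Theta$ by $k\in{\mathbb R}^2$,
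we find
\begin{gather}
  V_A(k)=e^{5|k|^2/2}e^{ik\cdot x}\;,\quad
  V_B(k)=e^{|k|^2}e^{ik\cdot y}\;,\\
  c(k,l)=\tfrac32\,k\cdot l+\tfrac12(k_1l_2-k_2l_1)\;.
\end{gather}
Equation (\ref{VAVB}) for the four vectors $k=(\pm3,\pm\frac12)$ shows
that
\begin{equation}
\begin{split}
  G_A&=\sin(3x_1)\sin(x_2/2)\;,\\
  G_B&=e^{-111/8}\sin(3y_1)\sin(y_2/2)
\end{split}
\end{equation}
satisfy (\ref{same}). From (\ref{corr}) we get
\begin{equation}
  \kappa=\tfrac12e^{-185/4}
   \bigl(\cosh\tfrac{105}8\cosh\tfrac32-\cosh\tfrac{111}8\bigr)\;.
\end{equation}
This is positive, because
$\cosh\frac{111}8\leq e^{3/4}\cosh\frac{105}8$ and
$e^{3/4}<2.2<\cosh\frac32$. The resulting bound $K\geq\kappa^2/32$ is
far too small to be of practical use, and we have made no attempt to
optimize it.

For channels we take the two-mode example of Smith, Smolin and Yard
\cite{SSY}, given by $MR=(-q_1,p_2,q_2,p_1)^T$ and $Y=\sqrt2\,\id$. It
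is ppt, since $(\sigma\pm M\sigma M^T)^2=-2\cdot\id$. The kernel of
$F_+$ is spanned by
\begin{equation}
  \Phi=(\sqrt2,i,0,i)^T\;,\quad\Theta=(0,-i,\sqrt2,i)^T\;,
\end{equation}
and $\Phi^T\sigma\Theta=-2\sqrt2\,i$. So this channel has zero private
capacity, generates key with two-way discussion, and has positive
quantum capacity in combination with ${\cal L}_\eta$ for every
$\eta>0$.

Propositions~\ref{P:oneway} and \ref{P:private} settle the one-way
problem for all ppt Gaussian states and channels. For two-way
discussion our argument covers the non-abelian states and a
neighborhood of each. We have not determined whether every entangled
Gaussian state has positive distillable key.

\end{document}
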